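\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\def\O{{\Omega}}
\def\n{{\nabla}}
\def\p{{\varphi}}
\def\e{{\varepsilon}}
\newcommand{\Flog}{F_{\mathrm{log}}}
\newcommand{\Flin}{F_{\mathrm{lin}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title{The uniqueness threshold for the Mean Field Control of fisheries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the ergodic Mean Field Control system of Lamonaca, Mazari-Fouquer and Nadin, which describes the coordinated harvesting of a fish population with carrying capacity $k>1$. In one dimension, we prove that the exact uniqueness threshold is $k=2$. For $k\geq2$, the constant solution is the only one, whatever the diffusivities and the length of the domain. For every $k<2$, there is a non-constant solution with a better pay-off as soon as the domain is large. The latter result holds in any dimension, and so does uniqueness for $k\geq2$ if the fishermen diffuse fast enough. Without this condition, we show that uniqueness holds in every domain for $k\geq2+\sqrt2$, but fails for $k=2$, and slightly above, in some smooth domains of any dimension $n\geq2$.
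\end{abstract}

\maketitle

\textbf{AMS-Subject Classification:} 35J57, 35Q89, 35Q92, 49N80, 91A16.

\section{Introduction}
\subsection{Scope of the paper}\leavevmode

\textbf{Motivation and main goals.} When a central planner manages a homogeneous fishery, can a non-uniform distribution of fishermen satisfy the optimality conditions? Lamonaca, Mazari-Fouquer \& Nadin \cite{LMN} studied this question in one dimension. They obtained uniqueness when the carrying capacity is large in terms of all the other data, and local bifurcations when it is small. They left open the intermediate regime, the higher dimensional case and the comparison of pay-offs. Our goal is to find the threshold between uniqueness and non-uniqueness, and to understand how it depends on the dimension.

\textbf{Model under consideration.} The lake $\O\subset\R^n$, $n\geq1$, is smooth, bounded and connected, and every equation carries Neumann boundary conditions. The carrying capacity $k>1$ is constant. The fish and the fishermen have diffusivities $d>0$ and $\nu>0$. To a density of fishermen $m=\p^2$ with $\fint_\O m=1$ corresponds the unique positive solution $\theta=\theta_m$ of
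\begin{equation}\label{Eq:Logistic}
-d\Delta\theta=\theta(k-m-\theta),
\end{equation}
see \cite{CC}. The stationary pay-off of the planner is the harvest minus the cost of control:
\[
\mathcal J(\p):=\fint_\O\left(\p^2\theta_{\p^2}-2\nu^2|\n\p|^2\right).
\]

\subsection{Main model and main results}
The optimality system of $\mathcal J$ is the ergodic Mean Field Control system of \cite{LMN}:
\begin{equation}\label{S}\tag{S}
\begin{cases}
-2\nu^2\Delta\p-\theta(1-\eta)\p=-\lambda\p,\quad \p>0,\quad\fint_\O\p^2=1&\text{in }\O,\\
-d\Delta\theta-\theta(k-\p^2-\theta)=0,\quad\theta>0&\text{in }\O,\\
-d\Delta\eta-\eta(k-\p^2-2\theta)=\p^2&\text{in }\O.
\end{cases}
\end{equation}
Solutions are understood in the classical sense. The \emph{trivial solution} is
\[
(\theta,\eta,\lambda,\p)=\left(k-1,\tfrac1{k-1},k-2,1\right),
\]
and its pay-off is $k-1$. A solution is \emph{optimal} if it maximises $\mathcal J$ among the non-negative $\p\in W^{1,2}(\O)\cap L^\infty(\O)$ with $\fint_\O\p^2=1$.

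\subsubsection{A uniqueness result}
\begin{theorem}[Uniqueness of solution of \eqref{S}]\label{Th:U}
Let $d,\nu>0$. The trivial solution is the only solution of \eqref{S} in each of the following cases:
\begin{enumerate}
\item[(i)] $n=1$ and $k\geq2$;
\item[(ii)] $n\geq1$, $k\geq2$ and $\nu^2\geq4d$;
\item[(iii)] $n\geq1$ and $k\geq2+\sqrt2$.
\end{enumerate}
\end{theorem}

For comparison, \cite[Theorem 1]{LMN} concerns $\O=(0;\ell)$ and $k\geq k_0(d,\nu,\ell)$, where the value of $k_0$ diverges as $\ell\to\infty$, $d\to0$ or $\nu\to0$.

\subsubsection{Emergence of multiple solutions}
The number $2$ cannot be lowered in (i) or (ii), for any choice of the diffusivities.

\begin{theorem}[Non-uniqueness for every $k<2$]\label{Th:NU}
Let $k\in(1;2)$ and $d,\nu>0$, and let $\omega\subset\R^n$, $n\geq1$, be a smooth bounded domain. For every $R>0$, \eqref{S} has an optimal solution in $\O=R\omega$, and its pay-off tends to $k^2/4>k-1$ as $R\to\infty$. In particular, \eqref{S} has a non-constant solution for all $R$ large enough.
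\end{theorem}

In \cite[Theorem 2]{LMN}, non-constant solutions are obtained for $n=1$, for particular periods, and for $k$ near bifurcation values in $(1;k^*)$. There $k^*<2$, and $k^*\to1$ as $\nu^2/d\to\infty$.

These results suggest that uniqueness might hold for $k\geq2$ in every domain. This is false.

\begin{theorem}[Non-uniqueness beyond $k=2$]\label{Th:Beyond}
There exists $c_0>0$ with the following property. For any $n\geq2$ and any $d,\nu>0$ with $\nu^2<c_0d$, there exist a smooth bounded connected domain $\O\subset\R^n$ and $k_1>2$ such that \eqref{S} has a non-constant solution for every $k\in[2;k_1]$.
\end{theorem}

\begin{corollary}\label{Co:Threshold}
Let $k^\sharp_n$ be the infimum of the numbers $k_0>1$ such that \eqref{S} has a unique solution for all $k\geq k_0$, all $d,\nu>0$ and all $\O\subset\R^n$. Then $k_1^\sharp=2$, while $2<k_n^\sharp\leq2+\sqrt2$ for $n\geq2$.
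\end{corollary}

\subsubsection{Some comments and heuristics}
The local yield $\theta(k-\theta)$ is largest at $\theta=k/2$, which corresponds to the effort $m=k/2$. If $k<2$, there are too many fishermen, and the planner gains by sending the surplus to a small zone. Theorem \ref{Th:NU} makes rigorous this heuristic argument of \cite[Section 1.2.3]{LMN}.

If $k\geq2$, the trivial solution is the only optimal one in every domain, by \eqref{Eq:Mean} and \eqref{Eq:E} below. The difficulty is to rule out other critical points. A direct energy argument does so if the marginal yield $\theta(1-\eta)$ is non-negative, but this sign is not known a priori. The proof of Theorem \ref{Th:U} controls the zones where it fails.

Such zones are responsible for Theorem \ref{Th:Beyond}. In our example, an overfished chamber drains a second one. To compensate, a third chamber is kept above the level $k/2$. This makes it profitable to send many fishermen to the end of a long funnel leaving the third chamber. From there they diffuse into the first chamber, which therefore remains overfished.

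\subsection{Structure of the paper}
Theorems \ref{Th:NU} and \ref{Th:Beyond} are proved in Sections \ref{Se:NU} and \ref{Se:Beyond}. Theorem \ref{Th:U} is proved in Section \ref{Se:U}, which only uses Section \ref{Se:Setup}. We write $t^\pm=\max(\pm t,0)$.

\subsection{Bibliographical references}
\subsubsection{Harvesting problems}
Mean Field Game models of harvesting, and their Lasry--Lions monotonicity \cite{LL}, were studied by Kobeissi, Mazari-Fouquer \& Ruiz-Balet \cite{KMR}. For the competitive system, in which $\eta$ is absent, uniqueness for all constant $k>1$ was recently proved in \cite{LMN2}. As in that paper, we compare an arbitrary solution with a constant state. For the coordinated system \eqref{S}, we know of no result beyond \cite{LMN}. The problem without cost of control was studied by Mazari \& Ruiz-Balet \cite{MR}, where the identity $\int m\theta=\int\theta(k-\theta)$ and the role of the effort $k/2$ already appear.

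\subsubsection{Reaction-diffusion equations and thin domains}
The lower bound \eqref{Eq:Mean} is due to Lou \cite{Lou}, and the gradient bound \eqref{Eq:Grad} is in the spirit of Bai, He \& Li \cite{BHL}. Following the signs of the components along an interval is a classical idea for predator-prey systems \cite{LGP} and cyclic feedback systems \cite{MPS}. Here it is combined with an energy flux. The approximation of graphs by chambers and tubes goes back to \cite{HV,CdV}, and the transfer of local minimisers from a limit problem to \cite{KS}.

\subsection{Open problems}
\begin{enumerate}
\item We do not determine the exact value of $k_n^\sharp$ for $n\geq2$.
\item The domains of Theorem \ref{Th:Beyond} contain a loop. We do not know whether Theorem \ref{Th:U}(i) extends to convex domains.
\end{enumerate}

\section{Non-uniqueness results: proof of Theorem \ref{Th:NU}}\label{Se:NU}
\subsection{Strategy of proof and set-up}\label{Se:Setup}
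We construct solutions by maximising $\mathcal J$, globally in this section and locally in the next one. We first collect estimates which only use the last two equations of \eqref{S}.

Let $m=\p^2$ be H\"older continuous with $\fint_\O m=1$. The maximum principle gives $\theta\leq k$. Testing \eqref{Eq:Logistic} with $\psi^2/\theta$ gives
\begin{equation}\label{Eq:Picone}
\int_\O\psi^2(k-m-\theta)\leq d\int_\O|\n\psi|^2
\end{equation}
for any Lipschitz function $\psi$. In particular,
\begin{equation}\label{Eq:Mean}
\fint_\O\theta\geq k-1.
\end{equation}
Set $V:=\theta(1-\eta)$ and $p:=V/\theta^2$. The equation on $\eta$ becomes
\begin{equation}\label{Eq:p}
-d\,\n\cdot(\theta^2\n p)+\theta^3p=\theta^3g(\theta),\qquad g(t):=\frac{2t-k}{t^2}.
\end{equation}
The function $g$ is increasing on $(0;k]$ and $g(k)=1/k$, so that
\begin{equation}\label{Eq:Vup}
V\leq\theta^2/k\leq\theta.
\end{equation}

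\begin{lemma}\label{Le:Order}
Let $g_1,g_2$ be continuous on $(0;k]$, and either both non-decreasing or both non-increasing. If $-d\,\n\cdot(\theta^2\n u)+\theta^3u=\theta^3g_1(\theta)$, then
\[
\int_\O\theta^3g_2(\theta)u\leq\int_\O\theta^3g_2(\theta)g_1(\theta).
\]
In particular,
\begin{equation}\label{Eq:Vlow}
\fint_\O V\geq k-2.
\end{equation}
\end{lemma}

\begin{proof}
Up to a change of signs, both functions are non-decreasing. There is equality when $g_2$ is constant. By the layer-cake formula, we may thus replace $g_2(\theta)$ by the indicator function of $\{\theta>t\}$. With $c=g_1(t)$,
\[
\int_{\{\theta>t\}}\theta^3(u-g_1(\theta))\leq\int_\O\theta^3\left[(u-c)^+-(g_1(\theta)-c)^+\right]\leq\int_{\{u>c\}}\theta^3(u-g_1(\theta)).
\]
Testing the equation with $\min(1,(u-c)^+/\e)$ and letting $\e\to0$ shows that the last integral is non-positive.

The choice $g_1=g$, $g_2(t)=-1/t$ gives $\int_\O V\geq\int_\O(2\theta-k)$. Then \eqref{Eq:Vlow} follows from \eqref{Eq:Mean}.
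\end{proof}

\subsection{From maximisers to solutions}
Let $\varrho:=n+1$, and let $\mathcal A$ be the set of non-negative $\p\in W^{1,2}(\O)\cap L^{2\varrho}(\O)$ with $\fint_\O\p^2=1$. Integrating \eqref{Eq:Logistic} gives $\int m\theta=\int\theta(k-\theta)$, whence
\begin{equation}\label{Eq:E}
\mathcal J(\p)=\frac{k^2}4-\frac{E(\p)}{|\O|},\qquad E(\p):=\int_\O\left(\theta_{\p^2}-\frac k2\right)^2+2\nu^2\int_\O|\n\p|^2.
\end{equation}

\begin{proposition}\label{Pr:Var}
Let $K\subset\O$ be open and non-empty, $\Gamma(\p):=\fint_K\p^2$ and $\Lambda\in\R$. Assume that a bounded $\p^*\in\mathcal A$ satisfies $\Gamma(\p^*)>\Lambda$, and that $E(\p)>E(\p^*)$ for every $\p\in\mathcal A$ with $\Gamma(\p)=\Lambda$. Then \eqref{S} has a solution with $\Gamma(\p)>\Lambda$, which minimises $E$ among the bounded elements of $\mathcal A\cap\{\Gamma\geq\Lambda\}$.
\end{proposition}

\begin{proof}
If $m$ converges weakly in $L^\varrho$, then $\theta_m$ converges uniformly. This follows from $W^{2,\varrho}$ estimates, since \eqref{Eq:Mean} rules out a vanishing limit. The operator $-d\Delta-(k-m-2\theta_m)$ is positive definite, so $m\mapsto\theta_m$ is $C^1$ by the implicit function theorem. Testing the linearised equation with $\eta$ shows that the gradient of $m\mapsto\int m\theta_m$ is $V$. Moreover $V\leq k$, as $\eta\geq0$.

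For $M\geq\|\p^*\|_\infty\geq1$, the direct method gives a minimiser $\p$ of
\[
E(\p)+\int_\O\left((|\p|-M)^+\right)^{2\varrho}
\]
on $\mathcal A\cap\{\Gamma\geq\Lambda\}$. The minimal value is at most $E(\p^*)$, so $\Gamma(\p)>\Lambda$. The sign constraint plays no role, because the functional only depends on $|\p|$. Hence, for some $\lambda\in\R$,
\[
-2\nu^2\Delta\p+\Pi\p=(V-\lambda)\p,\qquad\Pi:=\varrho\frac{\left((\p-M)^+\right)^{2\varrho-1}}{\p}\geq0.
\]
By Moser's iteration $\p$ is bounded, and it is therefore classical and positive.

Dividing the equation by $\p$ and using \eqref{Eq:Vlow}, we get $\lambda\geq k-2-\fint_\O\Pi\geq-C$. Here $C$ does not depend on $M$, since the penalisation is at most $E(\p^*)$. Thus $-2\nu^2\Delta\p\leq(k+C)\p$, and $\|\p\|_\infty\leq C'$ with $C'$ independent of $M$. For $M>C'$, the penalisation vanishes at $\p$ and we obtain a solution of \eqref{S}. The minimal value is then independent of $M$, which gives the last assertion.
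\end{proof}

\subsection{Proof of Theorem \ref{Th:NU}}
Proposition \ref{Pr:Var} with $\Lambda=-1$ and $\p^*=1$ gives an optimal solution. By \eqref{Eq:E}, it remains to find competitors for which $E/|\O|$ is small.

Let $\e>0$. Choose a smooth $\psi:\overline\omega\to[0;1]$ which vanishes on a ball $B\subset\omega$ and satisfies $\fint_\omega(1-\psi^2)\leq\e$. As $k<2$, there is a smooth $m\geq k/2$, with mean $1$, which equals $k/2$ outside $B$. We dilate both functions to $\O=R\omega$. The maximum principle gives $\theta_m\leq k/2$, and \eqref{Eq:Picone} gives
\[
\fint_\O\psi^2\left(\frac k2-\theta_m\right)\leq d\fint_\O|\n\psi|^2.
\]
Hence $E(\sqrt m)/|\O|\leq\e+C_\e R^{-2}$. Letting $R\to\infty$ and then $\e\to0$ concludes the proof.\qed

\section{Non-uniqueness beyond $k=2$: proof of Theorem \ref{Th:Beyond}}\label{Se:Beyond}
\subsection{Strategy of proof and set-up}
We first build an energy barrier on a graph, and then transfer it to a domain. Consider a finite graph with masses $a_i>0$ on its vertices and conductances $c_{ij}$ on its edges. A \emph{state} is a pair $(\p,\theta)$ such that, at every vertex,
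\begin{equation}\label{Eq:State}
\p_i\geq0,\qquad0\leq\theta_i\leq2,\qquad\sum_jc_{ij}(\theta_i-\theta_j)=a_i\theta_i(2-\p_i^2-\theta_i).
\end{equation}
Given $\mu>0$, its energy is
\[
\mathcal E(\p,\theta):=\sum_ia_i(\theta_i-1)^2+\mu\,\mathcal D(\p,\p),\qquad\mathcal D(u,v):=\sum_{\text{edges}}c_{ij}(u_i-u_j)(v_i-v_j).
\]

\begin{proposition}\label{Pr:Graph}
For every sufficiently small $\mu>0$, there exist a weighted cycle, a vertex $H$, a number $\Lambda>1$ and a state $(\p^*,\theta^*)$ such that $\theta^*>0$, $(\p_H^*)^2>\Lambda$ and
\begin{equation}\label{Eq:Barrier}
\mathcal E(\p^*,\theta^*)<\inf\left\{\mathcal E(\p,\theta):(\p,\theta)\text{ is a state with }\p_H^2=\Lambda\right\}.
\end{equation}
\end{proposition}

\subsection{The discrete problem}
The function $Q(x,y):=9(x-1)^2+(y-1)^2$ has a unique minimiser $(x_*,y_*)$ on the convex set $\{y^2+y\leq x\}$. Let $Q_*$ be its minimal value. The set contains $(1,0)$ but not $(1,1)$, so the Lagrange conditions give
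\[
y_*^2+y_*=x_*,\qquad1<x_*\leq\tfrac43,\qquad0<y_*<1.
\]
For an integer $N\geq2$ and $0\leq i<N$, we set
\[
R_i:=\sum_{l=i}^{N-1}4^{-l},\qquad\rho:=\frac1{1+14R_0},\qquad b_0:=\frac{28}{\rho^2},\qquad b_i:=4^i\quad(i\geq1),
\]
\[
P:=2x_*(x_*-1)\sum_{i<N}b_iR_i,\qquad\zeta:=\rho/\sqrt2.
\]
Note that $4^{-i}\leq R_i\leq\frac434^{-i}$ and $\frac1{20}\leq\rho\leq\frac1{15}$. Hence $P\to\infty$ as $N\to\infty$, while $\sum b_iR_i^2$ stays bounded. In this subsection, $C$ denotes absolute constants.

Our cycle has the vertices $0,1,\dots,N,S,H$, in this order. For $\e>0$, its weights are
\begin{gather*}
c_{i,i+1}=4^i,\qquad a_i=\e b_i\qquad(0\leq i<N),\\
c_{NS}=1,\quad c_{SH}=2,\quad c_{H0}=14,\qquad a_N=9,\quad a_S=a_H=1,
\end{gather*}
and we take $\mu=4P\e^2$.

The following functional describes the energy at order $\e$. Let $\psi$ be a function on the vertices with $\psi_N=\psi_S=0$. Let $\vartheta=\vartheta(\psi)$ solve
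\[
\sum_jc_{ij}(\vartheta_i-\vartheta_j)+b_i\psi_i^2\vartheta_i=0\quad(0\leq i<N),\qquad\vartheta_N=x_*,\quad\vartheta_H=0,
\]
and set
\[
\mathcal G(\psi):=\sum_{i<N}b_i(\vartheta_i-1)^2+4P\,\mathcal D(\psi,\psi).
\]
Let $\psi^*$ be equal to $\zeta$ at the vertices $0$ and $H$, and to $0$ elsewhere.

\begin{lemma}\label{Le:G}
We have $\mathcal G(\psi)\geq\mathcal G(0)-56P\psi_H^2$ for every $\psi$, and $\mathcal G(\psi^*)\leq\mathcal G(0)-2P\zeta^2+C$.
\end{lemma}

\begin{proof}
Let $G$ be the Green matrix of the path $H,0,\dots,N$, with Dirichlet conditions at both ends. Since $R_i$ is the resistance between $i$ and $N$, we have $0\leq G_{il}\leq R_i$ and $G_{i0}=\rho R_i$. Let $\bar\vartheta:=\vartheta(0)$. Then $0\leq\vartheta\leq\bar\vartheta\leq x_*$, $\bar\vartheta_0=\rho x_*$ and
\[
\xi_i:=\bar\vartheta_i-\vartheta_i=\sum_lG_{il}b_l\psi_l^2\vartheta_l.
\]
Moreover,
\begin{equation}\label{Eq:Gdiff}
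\mathcal G(\psi)-\mathcal G(0)=4P\,\mathcal D(\psi,\psi)-\sum_{i<N}b_i\xi_i(\bar\vartheta_i+\vartheta_i-2).
\end{equation}
The last sum is at most
\[
2(x_*-1)\sum_{i<N}b_i\xi_i\leq P\Big(28\psi_0^2+\sum_{1\leq l<N}4^l\psi_l^2\Big).
\]
For the norm $\|\psi\|^2=\sum_{l<N}4^l\psi_l^2$, the shifted sequence $(\psi_{l+1})$ has norm at most $\frac12\|\psi\|$. This gives the Hardy inequality $\|\psi\|^2\leq4\sum_{l<N}4^l(\psi_l-\psi_{l+1})^2$. Consequently,
\[
\mathcal G(\psi)-\mathcal G(0)\geq P\left(56(\psi_0-\psi_H)^2-28\psi_0^2\right)\geq-56P\psi_H^2.
\]

For $\psi=\psi^*$, we have $\mathcal D(\psi^*,\psi^*)=3\zeta^2$ and $b_0\zeta^2=14$. Thus $\vartheta_0=x_*/(1+28R_0)\geq\rho x_*/2$ and $\xi_i=14\rho\vartheta_0R_i$. It follows that
\[
14\zeta^2x_*R_i\leq\xi_i\leq2R_i,\qquad\bar\vartheta_i\geq\vartheta_i=x_*-(x_*-\vartheta_0)\frac{R_i}{R_0}\geq x_*-2R_i.
\]
Now \eqref{Eq:Gdiff} gives $\mathcal G(\psi^*)-\mathcal G(0)\leq12P\zeta^2-14P\zeta^2+8\sum b_iR_i^2$.
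\end{proof}

\begin{proof}[Proof of Proposition \ref{Pr:Graph}]
We set $\Lambda:=\zeta^2/(64\e)$ and let $\e\to0$ with $N$ fixed. The equations \eqref{Eq:State} at $H$ and $S$ give
\begin{equation}\label{Eq:HS}
\p_H^2\theta_H\leq32,\qquad\theta_S^2+(1+\p_S^2)\theta_S=\theta_N+2\theta_H.
\end{equation}

\emph{Lower bound.} Consider states with $\p_H^2=\Lambda$, and set $\psi:=\sqrt\e\p$. By \eqref{Eq:HS}, $\theta_H\leq C\e$, so that
\[
\mathcal E\geq Q(\theta_N+2\theta_H,\theta_S)+1-C\e+\e\Big(\sum_{i<N}b_i(\theta_i-1)^2+4P\,\mathcal D(\psi,\psi)\Big).
\]
The first term is at least $Q_*$, again by \eqref{Eq:HS}. Along any sequence with $\mathcal E\leq Q_*+1+O(\e)$, $\psi$ is thus bounded and $(\theta_N,\theta_S)\to(x_*,y_*)$. By \eqref{Eq:State}, $\p_N$ and $\p_S$ are then bounded, so $\psi_N,\psi_S\to0$. Up to a subsequence, $\psi$ converges, and $\theta_i$ converges to the corresponding $\vartheta_i$ for $i<N$. As $\psi_H=\zeta/8$, Lemma \ref{Le:G} gives
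\begin{equation}\label{Eq:Lower}
\liminf_{\e\to0}\ \inf_{\p_H^2=\Lambda}\frac{\mathcal E-Q_*-1}\e\geq\mathcal G(0)-P\zeta^2-C.
\end{equation}

\emph{Upper bound.} Set $\p_i^*:=\psi_i^*/\sqrt\e$ for $i\neq N$, and $\theta_N^*:=x_*$. We solve \eqref{Eq:State} at the vertices $i\neq N$, using the subsolution $0$ and the supersolution $2$. The solution $\theta^*$ is positive. By \eqref{Eq:HS}, $\theta_H^*\to0$, and $\theta_S^*$ tends to $y_*$ from above. For $i<N$, $\theta_i^*\to\vartheta_i(\psi^*)$.

It remains to satisfy \eqref{Eq:State} at $N$. Its left-hand side tends to
\[
x_*-y_*+4^{N-1}(x_*-\vartheta_{N-1})=x_*-y_*+\vartheta_1-\vartheta_0\leq2x_*.
\]
This equation therefore defines a number $(\p_N^*)^2$, whose limit is finite and at least $2-x_*-\frac29>0$. We have built a state. Since $Q(x_*,\theta_S^*)\leq Q_*$ for small $\e$, and $(\theta_H^*-1)^2\leq1$,
\begin{equation}\label{Eq:Upper}
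\limsup_{\e\to0}\frac{\mathcal E(\p^*,\theta^*)-Q_*-1}\e\leq\mathcal G(\psi^*)\leq\mathcal G(0)-2P\zeta^2+C.
\end{equation}
We fix $N$ so large that the right-hand side of \eqref{Eq:Upper} is less than that of \eqref{Eq:Lower}. The conclusion then holds for all small $\e$, that is, for all small $\mu$.
\end{proof}

\subsection{From the graph to a smooth domain}
Let $\mu:=2\nu^2/d$ be small enough for Proposition \ref{Pr:Graph} to apply. To enforce the mass constraint, we add a vertex $\infty$ of mass $a_\infty$, joined to $N$ by an edge of conductance $0$. With $M:=\sum_{i\neq\infty}a_i((\p_i^*)^2-1)$, we set
\[
(\p_\infty^*)^2:=1-M/a_\infty,\qquad\theta_\infty^*:=1+M/a_\infty.
\]
The weighted mean of $(\p^*)^2$ is now $1$, and the energy has increased by $M^2/a_\infty$. We fix $a_\infty>|M|$ so large that \eqref{Eq:Barrier} still holds.

Draw this graph in a plane of $\R^n$, as a convex polygon with one outward edge. Around each vertex, place a smooth convex chamber $K_i$ of volume $a_i$, whose boundary is flat and orthogonal to each incident edge near the point where they meet. If the drawing is large enough, the chambers are disjoint and only meet their own edges.

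Let $\ell_e$ be the length of the edge $e$ outside the chambers. For small $h>0$, set $d_h:=h^{1-n}$ and thicken $e$ into a circular tube of radius $r_e$, where
\[
d_h|B^{n-1}|\,r_e^{n-1}=c_e\ell_e
\]
and $B^{n-1}$ is the unit ball of $\R^{n-1}$. For the edge of conductance $0$, take $r_e=h^2$ instead. Within a distance $r_e$ of each end, we let the radius increase monotonically to $2r_e$, so that the union $\O_h$ of the chambers and tubes is smooth.

For a function $v$ on the vertices, let $\hat v$ be equal to $v_i$ on $K_i$ and on the adjacent widened ends, and affine along the rest of each tube. Then $d_h\int_{\O_h}|\n\hat v|^2\to\mathcal D(v,v)$.

\begin{lemma}\label{Le:Tubes}
Assume that $\int_{\O_h}(u_h^2+d_h|\n u_h|^2)$ is bounded as $h\to0$. Along a subsequence, $u_h$ converges in $L^2(K_i)$ to a constant $u_i$, the integral of $u_h^2$ over the tubes tends to $0$, and
\[
d_h\int_{\O_h}\n u_h\cdot\n\hat v\to\mathcal D(u,v)\quad\text{for every }v,\qquad\liminf_{h\to0}d_h\int_{\O_h}|\n u_h|^2\geq\mathcal D(u,u).
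\]
\end{lemma}

\begin{proof}
The convergence in the chambers follows from the Poincar\'e inequality. Extend each half tube by a cylinder $Z$ of radius $2r_e$ and of fixed length inside its chamber. Integrating along lines parallel to the axis, we bound the integral of $u_h^2$ over the half tube by $C\int_Zu_h^2+C\int_{\O_h}|\n u_h|^2$, which tends to $0$.

Let $e=ij$ with $c_e>0$. For $t\in(-\sqrt h;\ell_e+\sqrt h)$, let $U(t)$ be the mean of $u_h$ over the cross-section of radius $r_e$ at abscissa $t$. Then $U'$ is bounded in $L^2$. We use the H\"older and Sobolev--Poincar\'e inequalities with exponent $\frac{2n}{n-1}$, on a cylinder whose volume is of order $h^{n-1/2}$:
\[
\left|\fint_{-\sqrt h}^0U-\fint_{K_i}u_h\right|\leq Ch^{-(n-\frac12)\frac{n-1}{2n}}\|\n u_h\|_{L^2(K_i)}\leq Ch^{\frac{n-1}{4n}}.
\]
Hence $U(r_e)\to u_i$, and likewise $U(\ell_e-r_e)\to u_j$. The contribution of this tube to $d_h\int\n u_h\cdot\n\hat v$ thus tends to $c_e(u_i-u_j)(v_i-v_j)$. The contribution of the tube of radius $h^2$ tends to $0$ by the Cauchy--Schwarz inequality. The last assertion follows from the choice $v=u$ and the same inequality.
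\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Beyond}]
We work in $\O_h$, with the diffusivities $d_h$ and $\nu_h$, where $2\nu_h^2=\mu d_h$. Let $h\to0$ and $k\to2$ along arbitrary sequences, and let $\p_h\in\mathcal A$ have bounded energy $E$. The corresponding $\theta_h$ satisfies $0<\theta_h\leq k$ and $d_h\int|\n\theta_h|^2\leq k^3|\O_h|$. Lemma \ref{Le:Tubes} applies to both functions. Testing \eqref{Eq:Logistic} with $\hat v$, we find that any limit $(\p,\theta)$ is a state, and that
\begin{equation}\label{Eq:Liminf}
\liminf E(\p_h)\geq\mathcal E(\p,\theta).
\end{equation}

Let $\p_h^*$ be the multiple of $\widehat{\p^*}$ which belongs to $\mathcal A$. The multiplicative factor tends to $1$, so any limit state has the form $(\p^*,\theta)$. Apply \eqref{Eq:Picone} to $\hat v$, where $v=\theta^*$ on the cycle and $v_\infty=0$, or the other way round. In the limit, we obtain
\[
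\sum_ia_iv_i^2(\theta_i^*-\theta_i)\leq0.
\]
Thus $\theta$ vanishes identically neither on the cycle nor at $\infty$, and it is therefore positive. Evaluating \eqref{Eq:State} at the extrema of $\theta/\theta^*$ gives $\theta=\theta^*$. Hence $E(\p_h^*)\to\mathcal E(\p^*,\theta^*)$.

Together with \eqref{Eq:Barrier} and \eqref{Eq:Liminf}, this shows that Proposition \ref{Pr:Var} applies with $K=K_H$ whenever $h$ and $|k-2|$ are small enough. The resulting solution is not constant, because $\Lambda>1$. Finally, we fix $h$ and dilate $\O_h$ by the factor $\sqrt{d/d_h}$, which turns $(d_h,\nu_h)$ into $(d,\nu)$.
\end{proof}

\section{Uniqueness results: proof of Theorem \ref{Th:U}}\label{Se:U}
We fix a solution of \eqref{S} with $k\geq2$ and keep the notation of Section \ref{Se:Setup}. It suffices to show that $\p$ is constant, since $\p$ determines $\theta$, $\eta$ and $\lambda$. We prove (iii), (ii) and (i), in this order.

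\subsection{A threshold valid in every domain}
Assume that $k\geq2+\sqrt2$. Write $p=p_+-p_-$, where $p_\pm\geq0$ solves \eqref{Eq:p} with $g^\pm$ in place of $g$, and set $V_\pm:=\theta^2p_\pm$. As in \eqref{Eq:Vup}, $V_+\leq\theta^2/k$. Lemma \ref{Le:Order}, with $g_1=g^-$ and $g_2(t)=1/t$, gives
\begin{equation}\label{Eq:Vminus}
-\int_\O V_-(m-1)\leq\int_\O V_-\leq\int_\O(k-2\theta)^+.
\end{equation}

In this subsection, let $\tau:=\theta-(k-1)$, $s:=\ln\frac\theta{k-1}$ and $\Phi:=\theta s-\tau$, so that $0\leq\Phi\leq\tau s$. We test the equation on $p_+$ with $s$, and \eqref{Eq:Logistic} with $\theta p_+$. Eliminating $\int\theta\n\theta\cdot\n p_+$, we obtain
\begin{equation}\label{Eq:Vplus}
\int_\O V_+(m-1)=\int_\O\left(V_+\Phi-\theta(2\theta-k)^+s-dp_+|\n\theta|^2\right).
\end{equation}
We now test the equation on $\p$ with $\p-1/\p$. By \eqref{Eq:Vminus}, \eqref{Eq:Vplus} and the inequality $\int_\O\tau\geq0$,
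\[
2\nu^2\int_\O\left(1+\frac1m\right)|\n\p|^2=\int_\O V(m-1)\leq-\int_\O\mathcal N,
\]
where
\[
\mathcal N:=\theta(2\theta-k)^+s-(k-2\theta)^+-(k-2)\tau-V_+\Phi.
\]
It remains to check that $\mathcal N\geq0$. Where $\theta\geq k/2$,
\[
\mathcal N=2\theta\tau s+(k-2-V_+)\Phi\geq\theta\tau s\geq0.
\]
Where $\theta\leq k/2$, $\mathcal N+V_+\Phi$ is an affine function of $\theta$. It equals $k^2-4k+2\geq0$ at $0$ and $(k-2)^2/2$ at $k/2$, so it is at least $(k-2)^2\theta/k$. On the other hand, $\Phi\leq k-1-\theta$ there, so that
\[
V_+\Phi\leq\frac\theta k\cdot\frac{(k-1)^2}4\leq\frac\theta k(k-2)^2.
\]
This proves (iii).

\subsection{Normalisation and two fluxes}
Dividing the equation on $\p$ by $\p$ gives $\lambda\geq\fint_\O V$, while integrating it gives $\lambda\leq\max V$. We have $\theta<k$ because $m>0$. By \eqref{Eq:Vup} and \eqref{Eq:Vlow},
\[
0\leq k-2\leq\lambda<k.
\]
This is the only place where the mass constraint is used in the proofs of (i) and (ii).

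We divide $\theta$, $m$, $k$ and $\lambda$ by $\theta_0:=(k+\lambda)/2$, leave $\eta$ unchanged and dilate space by $\sqrt{\theta_0/d}$. Keeping the same letters, we then have $d=1$, $\lambda\in[0;1)$ and $k=2-\lambda$. The coefficient $2\nu^2$ is replaced by the original ratio $\mu=2\nu^2/d$. From now on, we set
\begin{gather*}
m_0:=1-\lambda,\qquad\tau:=\theta-1,\qquad s:=\ln\theta,\qquad\Phi:=\theta s-\tau,\qquad r:=m-m_0+\tau,\\
W:=\theta^2p-\lambda,\qquad q:=p-\lambda,\qquad j:=\theta^2\n p,\qquad\chi:=2m_0-\lambda\tau.
\end{gather*}
The system becomes
\begin{equation}\label{Eq:Norm}
\mu\Delta\p=-W\p,\qquad\Delta\theta=r\theta,\qquad\n\cdot j=\theta(W-2\tau).
\end{equation}
We shall repeatedly use the identities
\[
\n W=j+2(W+\lambda)\n s,\qquad W=\theta^2q+\lambda(\theta^2-1),\qquad2\tau-W=\chi\tau-\theta^2q,
\]
and the bounds
\begin{equation}\label{Eq:Bounds}
\theta\leq k\leq2,\qquad W\leq\theta^2/k\leq\theta,\qquad r\geq\theta-k,\qquad0<\chi\leq2,\qquad r+\chi=m+m_0\theta>0.
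\end{equation}

Let $X:=\mu(\p-m_0/\p)\n\p$ and $D:=\mu(1+m_0/m)|\n\p|^2$. Our two fluxes are
\[
\Flog:=X+W\n s-sj,\qquad\Flin:=X+W\n s-q\tau\n\theta-\frac\tau\theta j.
\]
For any Lipschitz function $h=h(p)$, \eqref{Eq:Norm} gives
\begin{align}
\n\cdot X&=D-W(m-m_0),\label{Eq:DX}\\
\n\cdot\Flog&=D+(W+2\lambda)|\n s|^2+2\tau^2+\Phi\,(2\tau-W),\label{Eq:Dlog}\\
\n\cdot\Flin&=D+\lambda\left(|\n\theta|^2+|\n s|^2\right)+2\tau^2-\theta q\tau r,\label{Eq:Dlin}\\
\n\cdot(hj)&=h'|j|^2/\theta^2-\theta h\,(2\tau-W).\label{Eq:Dh}
\end{align}
In particular, if $h$ is non-decreasing,
\begin{equation}\label{Eq:T}
\n\cdot(\Flin+hj)\geq D+\lambda\left(|\n\theta|^2+|\n s|^2\right)+T,\qquad T:=2\tau^2-\theta q\tau r+\theta h(\theta^2q-\chi\tau).
\end{equation}

\subsection{Fast-diffusing fishermen}
Assume that $\mu\geq8$. We first claim that $r\leq\frac34\theta$. Let $M$ be the maximum of $\p/(4k-\theta)$, reached at $x_0$. Then $\p+M\theta$ is maximal at $x_0$, so $\Delta(\p+M\theta)(x_0)\leq0$. If $x_0\in\partial\O$, this follows from Hopf's lemma. At $x_0$, we thus have
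\[
\theta r\leq\frac{W(4k-\theta)}\mu\leq\frac{\theta^2}2,\qquad\text{whence}\qquad m\leq k-\frac\theta2\leq\frac{(4k-\theta)^2}{16k}.
\]
Therefore $M^2\leq1/(16k)$. Everywhere in $\O$, this gives $r\leq\frac\theta2+\frac{\theta^2}{16k}\leq\frac34\theta$.

We take $h=q$ if $q\geq0$. If $q<0$, we take $h=-H$, where $H>0$ solves $H(1+H)=|q|$. Let us check that $T\geq0$.
\begin{itemize}
\item If $q\geq0\geq\tau$, then $T=2\tau^2+\theta q|\tau|(r+\chi)+\theta^3q^2\geq0$.
\item If $q\geq0$ and $\tau>0$, then $T\geq2\tau^2-(2+\frac34\theta)\tau\,\theta q+\theta(\theta q)^2\geq0$, since $(2+\frac34\theta)^2\leq8\theta$ on $[1;2]$.
\item If $q<0<\tau$, then
\[
T\geq\theta|q|\left(\tau r+\frac{H+\chi\tau}{1+H}\right)\geq\theta|q|\left(\tau r+\min(1,\chi\tau)\right)\geq0,
\]
since $\tau\leq1$ and $r\geq-\min(1,\chi)$.
\item If $q<0$ and $\tau\leq0$, set $\xi:=|\tau|/\theta$ and $Y:=\theta|q|=H(1+H)/(1+\xi)$. Then
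\[
T/\theta^2\geq2\xi(\xi-H)+Y\left(H-\tfrac34\xi\right).
\]
Both terms are non-negative if $\frac34\xi\leq H\leq\xi$. Otherwise, $Y-H$ has the sign of $H-\frac34\xi$, and the right-hand side is at least $2\xi^2-\frac{11}4\xi H+H^2\geq0$.
\end{itemize}
Integrating \eqref{Eq:T} gives $\int_\O D\leq0$, which proves (ii).

\subsection{The one-dimensional case}
Let $\O=(0;\ell)$, and assume by contradiction that $\p$ is not constant. By reflection, the solution extends to an even, $2\ell$-periodic and real-analytic solution of \eqref{Eq:Norm} on $\R$. By \eqref{Eq:Norm} and \eqref{Eq:p}, none of $\theta$, $p$ and $W$ is constant. Their level sets are therefore discrete, and so is $\{D=0\}$.

Since $\theta''\geq-\theta(2-\theta)\geq-1$, we have $2\geq\theta(x)+t\theta'(x)-t^2/2$ for all $t\in\R$. Hence
\begin{equation}\label{Eq:Grad}
\theta'^2\leq2(1-\tau).
\end{equation}

A periodic flux cannot be increasing. We first build a flux $F$ which increases outside the set
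\[
\mathcal B:=\{\tau<0,\ q<0,\ r>0\}\subset\{W<0,\ m>m_0\}.
\]
We then show that, if $F$ changes sign in $\overline{\mathcal B}$, it recovers on an adjacent component of $\{W>0\}$.

\subsubsection{An almost monotone flux}
Let $h(p):=(p-\lambda)^+-\min(p^-,1)$ and
\[
F:=\begin{cases}
\Flin+hj&\text{if }\tau\leq0,\\
\Flog+hj&\text{if }\tau\geq0,\ p\geq0,\\
\Flog-p\tau\theta'+(1-\Phi/\theta)hj&\text{if }\tau\geq0,\ p\leq0.
\end{cases}
\]
These expressions agree on the interfaces, so $F$ is Lipschitz continuous. It is also odd and periodic.

\begin{lemma}\label{Le:F}
Almost everywhere, $F'\geq D-\theta q\tau r\,\mathbf 1_{\mathcal B}$. On $\{\tau<0<q\}$, we also have $F'\geq\lambda(\theta'^2+s'^2)+2\tau^2$.
\end{lemma}

\begin{proof}
\emph{Case $\tau<0$.} We use \eqref{Eq:T}. If $q>0$, then $h=q$ and $T\geq2\tau^2$, because $r+\chi>0$. If $q<0$, then $-\min(|q|,1)\leq h\leq0$, so that
\[
T+\theta q\tau r\geq2\tau^2+\theta^3h^2-2\theta|h||\tau|.
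\]
For $\theta\geq\frac12$, this quadratic form in $(|h|,|\tau|)$ is non-negative. For $\theta\leq\frac12$, the right-hand side is non-negative because $\theta|h|\leq|\tau|$.

\emph{Case $\tau>0$, $p>0$.} Here $W+2\lambda\geq0$. By \eqref{Eq:Dlog} and \eqref{Eq:Dh},
\[
F'\geq D+2\tau^2+(\chi\tau-\theta^2q)(\Phi-\theta h).
\]
If $q\leq0$, then $h=0$ and the product is non-negative. If $q>0$, then $h=q$ and the product is at least $-(\chi\tau-\theta\Phi)^2/(4\theta)$. This is at least $-\tau^2$, since $0\leq\theta\Phi\leq\theta\tau^2/2\leq\tau$.

\emph{Case $\tau>0$, $p<0$.} Using $(\Phi/\theta)'=\tau\theta'/\theta^2$, we find
\begin{multline*}
F'=D+\lambda s'^2+2\tau^2+\frac{(1-\Phi/\theta)h'j^2-(1+h)\tau\theta'j}{\theta^2}\\
+\Big[\theta|p|\tau r+\big(\theta|h|+(1+h)\Phi\big)\big(\chi\tau+\theta^2|q|\big)\Big].
\end{multline*}
If $p<-1$, the fraction vanishes. The bracket is then non-negative, because $\tau r\geq-1$ and $|q|\geq|p|$. If $-1<p<0$, the bracket is at least $\theta|p|\tau(r+\chi)\geq0$. Moreover $\Phi/\theta\leq\ln2-\frac12<\frac14$. By \eqref{Eq:Grad}, the fraction is thus at least $-\tau^2\theta'^2/3\geq-\tau^2$.
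\end{proof}

\subsubsection{Crossing the bad set}
By Lemma \ref{Le:F}, $F$ is strictly increasing on each component of $\{W>0\}$. The next lemma is the main step.

\begin{lemma}\label{Le:Cross}
Let $(a;b)$ be a component of $\{W>0\}$, and let $y<a$ be such that $W\leq0$ on $[y;a]$. Assume that $y\in\overline{\mathcal B}$, $\p'(y)\geq0$ and $F(y)=0$. Then $m\geq m_0$ on $[y;a]$, and $F(b)>0$. If in addition $\tau(a)\leq0$, then $F(a)>0$.
\end{lemma}

\begin{proof}
The function $\p$ is strictly convex on $[y;a]$, and $m(y)\geq m_0$. Hence $m'>0$, $m>m_0$ and $X>0$ on $(y;a]$.

\emph{Step 1: the case $\tau(a)\leq0$.} On $(y;a)$, $\tau>0$ implies $\theta''>0$. Hence $\tau\leq0$ on $[y;a]$. On this interval, $q>0$ then implies $j'>0$, so $q$ has no positive interior maximum. Since
\[
q(y)\leq0\leq\lambda(\theta(a)^{-2}-1)=q(a),
\]
we deduce that $j(a)\geq0$. At the point $a$,
\[
F=X+qj+|\tau|\left(q\theta'+j/\theta\right).
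\]
If $\theta'(a)\geq0$, this is positive. If $\theta'(a)<0$, then $W'(a)\geq0$ gives $j/\theta\geq2\lambda|\theta'|/\theta^2\geq q|\theta'|$. In both cases, $F(b)>F(a)>0$.

From now on, $\tau(a)>0$. Then $0\leq p(a)\leq\lambda$, so that $F(a)=\Flog(a)=X(a)-s(a)j(a)$. We may assume that $j(a)>0$, for otherwise $F(a)>0$.

\emph{Step 2: the loss on $[y;a]$.} Let $\gamma\in(0;1]$ be the minimum of $\theta$ on $[y;a]\cap\{r\geq0\}$, reached at $y_1$. Set
\[
\delta:=1-\gamma,\qquad c:=\delta s(a).
\]
The function $\gamma F+\delta X$ is non-decreasing on $[y;a]$. Outside $\mathcal B$, this follows from Lemma \ref{Le:F} and \eqref{Eq:DX}. In $\mathcal B$, we have $|W|\geq\theta^2|q|$ and $m-m_0\geq r$, so its derivative is at least
\[
\theta|q|r\,(\delta\theta-\gamma|\tau|)=\theta|q|r\,(\theta-\gamma)\geq0.
\]
As this function is non-negative at $y$, we get $X(a)\geq\gamma s(a)j(a)$, that is,
\begin{equation}\label{Eq:Loss}
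\Flog(a)+cj(a)\geq0.
\end{equation}
If $c=0$ we are done, so we assume that $c>0$.

On $[y_1;a]$, the monotonicity of $m$ gives $r\geq\theta-\gamma$. After the last point of this interval where $\theta=\gamma$, the function $\theta$ is thus convex and increasing. Hence $\theta'(a)>0$ and
\begin{equation}\label{Eq:Slope}
\theta'(a)^2\geq2\int_\gamma^{\theta(a)}t(t-\gamma)\,dt\geq\frac23\delta^2+2\delta\tau(a)+\tau(a)^2\geq3c.
\end{equation}
As $c\leq\tau(a)$, \eqref{Eq:Grad} yields $3c\leq2(1-c)$. Therefore $c\leq\frac25$.

\emph{Step 3: the shape of $\theta$ on $[a;b]$.} Assume that $\theta'$ vanishes in $(a;b]$, and let $x_1$ be its first zero. Then $r(x_1)\leq0<\tau(x_1)$, so $m(x_1)<m_0<m(a)$. Since $\p$ is concave on $[a;b]$, we have $m'<0$ on $[x_1;b]$. The equations $r'=m'+\theta'$ and $\theta''=r\theta$ now imply
\begin{equation}\label{Eq:Shape}
r<0,\qquad s'<0,\qquad s''=r-s'^2<0\qquad\text{on }(x_1;b].
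\end{equation}
On $(a;x_1)$, we have $(\theta'^2/2)'\geq-\theta^2(2-\theta)s'\geq-\frac{32}{27}s'$. With \eqref{Eq:Slope}, this gives
\begin{equation}\label{Eq:Height}
s(x_1)\geq s(a)+\tfrac{27}{64}\theta'(a)^2\geq2c.
\end{equation}

\emph{Step 4: the gain while $\tau>0$.} Let $z$ be the first zero of $\tau j$ in $(a;b]$, or $z=b$ if there is none. By \eqref{Eq:Dlog}, on $(a;z)$,
\[
(\Flog+cj)'\geq D+2\lambda s'^2+\Xi,\qquad\Xi:=W\tau+\theta(s-c)(2\tau-W).
\]
We claim that $\int_a^z\Xi\geq0$. The affine function $t\mapsto W\tau+\theta t(\tau-W)$ is non-negative at $t=0$. At $t=s$, it equals $\theta\tau s-W\Phi$, which is non-negative since $W\leq\theta$ and $\Phi\leq\tau s$. Thus
\[
\Xi\geq\theta\tau(s-c)\quad\text{if }s\geq c.
\]
If $s<c$, we have $\Xi\geq-2\theta\tau(c-s)$, because $W\geq0$.

The claim follows if $s\geq c$ on $(a;z)$. Otherwise, $s=c$ at some point $x_2\in(x_1;z)$. By \eqref{Eq:Shape}, the function $\theta\tau/(s|s'|)$ is decreasing on $(x_1;z)$. Let $\kappa>0$ be its value at $x_2$. Using $s$ as the integration variable, and then \eqref{Eq:Height}, we obtain
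\[
\int_a^z\Xi\geq\kappa\left(\int_c^{2c}t(t-c)\,dt-2\int_0^ct(c-t)\,dt\right)=\frac{\kappa c^3}2,
\]
which proves the claim.

We have $F(z)\geq\Flog(z)$, as $h$ and $j$ are non-negative at $z$. Therefore, by \eqref{Eq:Loss},
\begin{equation}\label{Eq:Gain}
F(z)+cj(z)>2\lambda\int_a^zs'^2.
\end{equation}
If $j(z)=0$, we conclude that $F(b)\geq F(z)>0$.

\emph{Step 5: the case $j(z)>0$.} Consider the function
\[
G:=F+cj+\tfrac{32}{81}\lambda\theta'^3+2\lambda c\,\tau^-s'.
\]
We have $(\theta'^3)'\geq-3\theta^3(2-\theta)s'^2\geq-\frac{81}{16}s'^2$. Hence \eqref{Eq:Gain} gives $G(z)>\frac{32}{81}\lambda\theta'(a)^3$.

If $z<b$, then $\tau(z)=0$. On $(z;b)$, \eqref{Eq:Shape} gives $\tau<0$, and thus $q>0$ and $j'\geq2\theta|\tau|$. On this interval we also have
\[
(\theta'^3)'\geq-3\theta'^2,\qquad(\tau^-s')'=r|\tau|-s'^2,\qquad\lambda r\geq-\lambda(2-\lambda)\geq-1.
\]
By Lemma \ref{Le:F},
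\[
G'\geq\lambda\left((1-2c)s'^2-\tfrac5{27}\theta'^2\right)+2(1-c)\tau^2\geq0,
\]
where we used $c\leq\frac25$ and $s'^2\geq\theta'^2$.

Whether or not $z=b$, we have thus obtained $j(b)>0$ and $G(b)>\frac{32}{81}\lambda\theta'(a)^3$. The inequality $W'(b)\leq0$ reads $j(b)\leq-2\lambda s'(b)$, so $\theta'(b)<0$. By the arithmetic-geometric mean inequality and \eqref{Eq:Slope},
\[
\tfrac{32}{81}\left(\theta'(a)^3+|\theta'(b)|^3\right)\geq\tfrac{32}{27}\,4^{-1/3}\,\theta'(a)^2|\theta'(b)|\geq2c|\theta'(b)|.
\]
Since $\theta+\tau^-\geq1$, we conclude that
\[
F(b)+cj(b)>2\lambda c\left(\theta(b)+\tau^-(b)\right)|s'(b)|\geq cj(b).\qedhere
\]
\end{proof}

\subsubsection{Conclusion of the proof of Theorem \ref{Th:U}}
The function $W$ changes sign, because $W\p$ has mean zero. Let $I_i=(a_i;b_i)$, $i\in\mathbb Z$, be the components of $\{W>0\}$, in increasing order, and let $\mathcal Z:=\overline{\mathcal B}\cap\{F=0\}$. We say that $I_i$ is
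\begin{itemize}
\item \emph{forward} if $F(a_i)\geq0$, or if $\p'(y)\geq0$ at some $y\in\mathcal Z\cap(b_{i-1};a_i)$;
\item \emph{backward} if $F(b_i)\leq0$, or if $\p'(y')\leq0$ at some $y'\in\mathcal Z\cap(b_i;a_{i+1})$.
\end{itemize}
The reflection $x\mapsto-x$ exchanges these two notions. By Lemma \ref{Le:Cross}, a forward component satisfies $F(b_i)>0$, and a backward one satisfies $F(a_i)<0$.

No component is both forward and backward. Indeed, we would have $F(a_i)<0<F(b_i)$, so both points $y$ and $y'$ would exist. By Lemma \ref{Le:Cross} and the concavity of $\p$ on $I_i$, we would have $m\geq m_0$ on $[y;y']$. Then $\tau$ has no positive maximum inside this interval, so $\tau(a_i)\leq0$. Lemma \ref{Le:Cross} gives $F(a_i)>0$, a contradiction.

If $I_i$ is not backward, then $I_{i+1}$ is forward. Otherwise $F(b_i)>0>F(a_{i+1})$. By Lemma \ref{Le:F}, the last zero of $F$ in $(b_i;a_{i+1})$ belongs to $\mathcal Z$. Either sign of $\p'$ at that point gives a contradiction.

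By induction and periodicity, either all components are backward or all of them are forward. By reflection, all of them are then both, which is impossible. Hence $\p$ is constant. This proves (i) and completes the proof of Theorem \ref{Th:U}.\qed

\end{document}
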